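# Optimal rates in the limit theorem for permutation sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppen, Kohayakawa, Moreira and Sampaio proved that the limits of permutation sequences are exactly the permutons. We determine how fast an arbitrary permuton can be approached by permutations of length $n$. In the rectangular distance the worst-case rate is $\Theta(\log n/n)$; the best previous upper bound was $O(\log^{3/2}n/n)$. For the distribution of patterns of length $k\ge4$, the worst-case error lies between $c\min\{1,k^3/n\}$ and $Ck^3\log k/n$. Moreover, every permuton is the limit of a single sequence along which every pattern density converges at rate $O(1/n)$.

## 1. Introduction

A *permuton* is a Borel probability measure on $[0,1]^2$ with uniform marginals. Permutons correspond to the limit permutations $Z$ of [1] through $\mu([0,x]\times[0,y])=\int_0^xZ(s,y)\,ds$.

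A finite planar set is *generic* if no two of its points have the same $x$-coordinate or the same $y$-coordinate. Such a set defines a permutation, its *pattern*, and we identify the two. For $\tau\in S_k$, let $t(\tau,\sigma)$ be the probability that a random $k$-subset of a permutation $\sigma$ has pattern $\tau$. Let $t(\tau,\mu)$ be the same probability for $k$ independent points with law $\mu$.

The main theorem of [1] (see also [2]) says that if $|\sigma_n|\to\infty$ and all densities $t(\tau,\sigma_n)$ converge, then their limits are the densities of a permuton. It also says that every permuton arises in this way. We make this quantitative in two distances.

* Let $\mu_\sigma$ be the permuton that is uniform on the $n$ grid squares of $\sigma\in S_n$. Put $d_\square(\sigma,\mu)=\sup_R|\mu_\sigma(R)-\mu(R)|$, over axis-parallel rectangles $R$.
* If $X$ and $Y$ are permutons, or permutations of length at least $k$, put
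$$d_k(X,Y)=\sum_{\tau\in S_k}|t(\tau,X)-t(\tau,Y)|.$$
Subsampling shows that $d_j\le d_k$ for $j\le k$.

The worst-case error for patterns of length $k$ is
$$\Delta(k,n)=\sup_\mu\ \min_{\sigma\in S_n}d_k(\sigma,\mu).$$
Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

### Previous results

The proofs in [1, 2] use independent sampling, which gives errors of order $n^{-1/2}$ for a fixed pattern.

*Rectangular distance.* Maga [3], studying a question of Virág, showed that $\min_{\sigma\in S_n}d_\square(\sigma,\mu)=O(\log^{3/2}n/n)$. This rests on a discrepancy bound for arbitrary measures by Aistleitner, Bilyk and Nikolov [4]. That bound comes from Tusnády's problem, where Wei [5] has shown that the exponent $3/2$ cannot be lowered. The best lower bound is $\Omega(\log n/n)$, from Schmidt's theorem [6].

*Pattern densities.* For the uniform permuton and fixed $k\ge4$, Beniamini, Lavee and Linial [7] proved the lower bound $\Omega_k(1/n)$, and matched it for $k=4$. Schein [8] matched it for every fixed $k$. His theorem on $U$-statistics also gives $\min_\sigma d_k(\sigma,\mu)\le C(\mu,k)/n$ for each fixed $\mu$ and $k$ and all large $n$. There the constant is unspecified and the permutation depends on $k$.

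A bound uniform in $\mu$, namely $\Delta(k,n)=O(k^3\log^{3/2}n/n)$, follows from [3] and the elementary inequality (4) below. I know of no previous lower bound that grows like $k^3$.

### New results

For $\sigma\in S_n$ write $N_\sigma(a,b)=|\{i\le a:\sigma(i)\le b\}|$.

**Theorem 1.** *For every permuton $\mu$ and every $n\geq 1$ there is $\sigma\in S_n$ such that, for all integers $0\le a,b\le n$,*
$$\Big|N_\sigma(a,b)-n\,\mu\big([0,\tfrac an]\times[0,\tfrac bn]\big)\Big|\le\tfrac12\lceil\log_2n\rceil. \tag{1}$$
*Consequently $d_\square(\sigma,\mu)\le(2\lceil\log_2n\rceil+4)/n$, and*
$$\sup_\mu\min_{\sigma\in S_n}d_\square(\sigma,\mu)=\Theta(\log n/n).$$

**Theorem 2.** *For every permuton $\mu$ there are permutations $\sigma_n\in S_n$ such that*
$$d_k(\sigma_n,\mu)\le Ck^5/n\qquad\text{for all }n\text{ and all }k\le n.$$
*Moreover, no $\sigma_n$ contains a pattern that has density zero in $\mu$.*

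**Theorem 3.** *For all $4\le k\le n$,*
$$c\min\Big\{1,\frac{k^3}{n}\Big\}\ \le\ \Delta(k,n)\ \le\ C\,\frac{k^3\log k}{n}.$$

Thus permutations of length $n$ can reproduce the $k$-pattern distribution of every permuton, with error $o(1)$, when $k=o((n/\log n)^{1/3})$. They cannot when $k=\Omega(n^{1/3})$.

In the other direction, the standard coupling of sampling with and without replacement gives $d_k(\sigma,\mu_\sigma)\le k^2/n$. So the bounds of Theorem 3 also hold for the Hausdorff distance between the $k$-pattern distributions of $S_n$ and those of permutons. This quantifies both halves of the theorem of [1].

Theorem 1 also settles the planar case of a question from [4], recorded as open in [3]: can a measure be harder to approximate than Lebesgue measure? In dimensions at least three, Ullrich [9] has found harder measures, depending on $n$. By the next corollary and [6], in the plane there are none, up to a constant factor.

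**Corollary 4.** *For every Borel probability measure $\rho$ on $\mathbb R^2$ and every $n\ge1$ there are points $z_1,\dots,z_n$ such that, for all $Q=(-\infty,x]\times(-\infty,y]$,*
$$\big|\,|\{i:z_i\in Q\}|-n\rho(Q)\big|\le\tfrac12\lceil\log_2n\rceil+1.$$

The three theorems use different permutations, and the factor $\log k$ between the bounds of Theorem 3 remains open.

## 2. The rectangular distance

The proof is a recursion in the style of the van der Corput construction. The key step is to reparametrize each half of the measure so that it again has uniform marginals. Doerr [10] proved a related logarithmic bound for approximating a real matrix by an integer one, but that statement permits negative entries.

**Proof of Theorem 1.** Rescale $\mu$ to a measure $\nu$ on $[0,n]^2$ whose marginals are Lebesgue measure, and put $F(x,y)=\nu([0,x]\times[0,y])$. We prove (1) by induction on $n$. The case $n=1$ is trivial.

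For $n\ge2$ let $r=\lceil n/2\rceil$ and $s=n-r$, and put
$$u(x)=F(x,r),\qquad v(x)=x-u(x).$$
Both functions are nondecreasing and 1-Lipschitz. Define two measures:

* $\nu^-$ is the image of $\nu|_{\{y\le r\}}$ under $(x,y)\mapsto(u(x),y)$;
* $\nu^+$ is the image of $\nu|_{\{y>r\}}$ under $(x,y)\mapsto(v(x),y-r)$.

The functions $u$ and $v$ are the continuous distribution functions of the first marginals of these two restrictions. Hence $\nu^-$ and $\nu^+$ are measures on $[0,r]^2$ and $[0,s]^2$ with Lebesgue marginals. Their distribution functions satisfy
$$F(x,b)=\begin{cases}F^-(u(x),b),&b\le r,\\ u(x)+F^+(v(x),b-r),&b>r.\end{cases}$$
By induction there are $\sigma^-\in S_r$ and $\sigma^+\in S_s$ that approximate $F^-$ and $F^+$ at integer points with error at most $\eta=\frac12(\lceil\log_2n\rceil-1)$.

For integers $0\le a\le n$ put $U(a)=\lfloor u(a)+\frac12\rfloor$ and $V(a)=a-U(a)$. Then
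$$|U(a)-u(a)|=|V(a)-v(a)|\le\tfrac12.$$
From $a-1$ to $a$, one of $U,V$ increases by one and the other is unchanged. Also $U(0)=V(0)=0$, $U(n)=r$ and $V(n)=s$. We therefore obtain a permutation by setting
$$\sigma(a)=\begin{cases}\sigma^-(U(a))&\text{if }U(a)>U(a-1),\\ r+\sigma^+(V(a))&\text{otherwise.}\end{cases}$$

If $b\le r$, then $N_\sigma(a,b)=N_{\sigma^-}(U(a),b)$, which is within $\eta$ of $F^-(U(a),b)$. Since $F^-(\cdot,b)$ is 1-Lipschitz, the latter is within $\frac12$ of $F^-(u(a),b)=F(a,b)$.

If $b>r$, put $H(x)=x-F^+(x,b-r)$. This is the $\nu^+$-measure of $[0,x]\times(b-r,s]$, so $H$ is 1-Lipschitz. Now
$$N_\sigma(a,b)=a-V(a)+N_{\sigma^+}(V(a),b-r)$$
is within $\eta$ of $a-H(V(a))$. This in turn is within $\frac12$ of $a-H(v(a))=F(a,b)$, which proves (1).

The function $n(\mu_\sigma-\mu)([0,\frac xn]\times[0,\frac yn])$ is 1-Lipschitz in each variable, being a difference of nondecreasing 1-Lipschitz functions. Its absolute value is therefore at most $\frac12\lceil\log_2n\rceil+1$ everywhere. Inclusion–exclusion gives the upper bound on $d_\square$.

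For the lower bound take $\mu$ uniform. By Schmidt's theorem [6], every $n$-point set in the unit square has a rectangle $[0,x]\times[0,y]$ whose point count differs from $nxy$ by at least $c\log n$. For the points $(i/n,\sigma(i)/n)$, this count is within $2$ of $n\mu_\sigma([0,x]\times[0,y])$. ∎

**Proof of Corollary 4.** Let $F_1,F_2$ be the marginal distribution functions of $\rho$. By Sklar's theorem [11] there is a permuton $\mu$ with $\rho(Q)=\mu([0,F_1(x)]\times[0,F_2(y)])$ for all $x,y$. Take $\sigma$ from Theorem 1 and put
$$z_i=\Big(F_1^{-1}\big(\tfrac{i-1/2}{n}\big),\ F_2^{-1}\big(\tfrac{\sigma(i)-1/2}{n}\big)\Big),\qquad F_j^{-1}(t)=\min\{x:F_j(x)\ge t\}.$$
The number of points in $Q$ is $N_\sigma(a,b)$, where $a=\lfloor nF_1(x)+\frac12\rfloor$ and $b=\lfloor nF_2(y)+\frac12\rfloor$. Each of these two roundings adds at most $\frac12$ to the error in (1). ∎

A *quadrant with corner* $(x,y)\in(\mathbb R\cup\{\infty\})^2$ is a set $\{(X,Y):X\prec x,\ Y\prec' y\}$, where each of $\prec,\prec'$ is $<$ or $\le$. By taking limits, Corollary 4 holds for all quadrants.

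Apply the corollary, with $m$ points, to the uniform measure on a generic set $L$ of $2m$ points. The construction uses every second $x$-coordinate and every second $y$-coordinate of $L$, each once. It gives a generic $m$-point set $L'$, with coordinates taken from those of $L$, such that
$$\big|2|L'\cap Q|-|L\cap Q|\big|\le\lceil\log_2m\rceil+2\qquad\text{for all quadrants }Q. \tag{2}$$

## 3. Upper bounds for pattern densities

We start with a very large sample and halve it repeatedly, as is standard in discrepancy theory [12]. The new step is a halving whose error has no factor $\log n$.

### 3.1. Patterns and quadrants

Fix $k\ge2$. If two of the points $z_1,\dots,z_k$ have the same $x$-coordinate or the same $y$-coordinate, put $e(z_1,\dots,z_k)=0$. Otherwise let $e(z_1,\dots,z_k)\in\mathbb R^{S_k}$ be the unit vector of their pattern. For finite signed measures define the symmetric multilinear map
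$$\Phi(\nu_1,\dots,\nu_k)=\int e\ d\nu_1\cdots d\nu_k,\qquad \Phi(\nu)=\Phi(\nu,\dots,\nu).$$
Its $\ell_1$ norm is at most the product of the total variation norms of its arguments.

Let $\nu_P$ be the uniform probability measure on a generic set $P$, with $|P|\ge k$. Bounding the probability of drawing a point twice gives
$$\sum_\tau|\Phi_\tau(\nu_P)-t(\tau,P)|\le k^2/|P|. \tag{3}$$

Let $w=(w_1,\dots,w_{k-1})$ be a tuple of points, and put $w_0=(\infty,\infty)$. The *order type* of $w$ records all comparisons, including ties, among its $x$-coordinates and among its $y$-coordinates. For each of the $4k^2$ indices $\alpha=(a,b,\prec,\prec')$ with $0\le a,b<k$, let $Q_\alpha(w)$ be the corresponding quadrant with corner $(x(w_a),y(w_b))$.

**Lemma 5.** *There are vectors $c_\alpha(w)\in\mathbb R^{S_k}$, depending only on the order type of $w$, such that $\|c_\alpha(w)\|_1\le1$ and*
$$e(z,w)=\sum_\alpha c_\alpha(w)\,\mathbf 1[z\in Q_\alpha(w)].$$

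*Proof.* If $w$ has a tie, take all $c_\alpha(w)=0$. Otherwise the horizontal and vertical lines through the points of $w$ cut the plane into $k^2$ open cells. The function $e(\cdot,w)$ vanishes on these lines. On each cell it is a constant unit vector, determined by the order type.

The indicator of the cell $(x_-,x_+)\times(y_-,y_+)$ is
$$(\mathbf 1[X<x_+]-\mathbf 1[X\le x_-])\,(\mathbf 1[Y<y_+]-\mathbf 1[Y\le y_-]).$$
Expand these products and drop the terms involving $-\infty$, which vanish. Each index $\alpha$ occurs for at most one cell. ∎

Replacing the arguments of $\Phi$ one at a time, we obtain for probability measures $\nu,\nu'$
$$\|\Phi(\nu)-\Phi(\nu')\|_1\le4k^3\sup_{Q}|\nu(Q)-\nu'(Q)|, \tag{4}$$
where $Q$ ranges over quadrants.

### 3.2. Small blocks that most quadrants cannot detect

**Lemma 6.** *Let $P$ be generic, and let $S\subseteq P$ have $M\ge8$ points. There is a family $\mathcal B$ of disjoint subsets of $S$, called blocks, that have size $2$ or $4$ and cover at least half of $S$. Each block $B$ carries a signed measure $\chi_B=\sum_{p\in B}\pm\delta_p$ of total mass zero. These objects do not depend on $k$, and they satisfy:*

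1. *For every quadrant $Q$, $\ \sum_{B\in\mathcal B}\chi_B(Q)^2\le CM^{3/7}$.*
2. *If $w_1,\dots,w_{k-1}$ are independent with law $\nu\le2\nu_P$, then $\Pr[\chi_B(Q_\alpha(w))\ne0]\le CM^{-4/7}$ for all $B$ and $\alpha$.*

*Proof.* Put $q=\lfloor(M/8)^{2/7}\rfloor\ge1$ and $\omega=\nu_P+\nu_S$. In this proof "mass" means $\omega$-mass. The total mass is $2$, and each atom has mass at most $2/M\le2/q^2$.

Any rectangle of mass $m$ can be cut by vertical lines into at most $\max\{1,\lceil mq^2/2\rceil\}$ pieces, each of mass at most $4/q^2$. To do so, sweep from left to right and end a piece as soon as its mass reaches $2/q^2$. We use half-open intervals, so that the pieces form a partition.

Cut the whole plane in this way into at most $q^2$ *thin columns*. Group these into at most $q$ *wide columns*, each made of at most $q$ consecutive thin ones. A wide column has mass at most $4/q$. Define thin and wide rows in the same way. Finally, cut each intersection of a wide column and a wide row into *tiles* of mass at most $4/q^2$. There are at most $2q^2$ tiles.

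For each tile form a bipartite multigraph. Its vertices are the at most $q$ thin columns and at most $q$ thin rows that meet the tile. Each point of $S$ in the tile is an edge joining its thin column to its thin row. Remove cycles of length $2$ or $4$ until none remains. The removed cycles are the blocks, and the signs of $\chi_B$ alternate around each cycle. Thus $\chi_B$ sums to zero on every thin column and every thin row.

A simple bipartite graph with at most $q$ vertices on each side and no 4-cycle has at most $2q^{3/2}$ edges [13]. So at most $4q^{7/2}\le M/2$ points remain uncovered.

Let $Q$ be a quadrant with corner $(x,y)$. We claim that $\chi_B(Q)=0$ unless one of the following holds:

* $x$ lies in the range of a thin column that meets $B$;
* $y$ lies in the range of a thin row that meets $B$;
* $(x,y)$ lies in the tile of $B$.

If the first two conditions fail, then $\chi_B$ sums to zero on each of the two half-planes whose intersection is $Q$. If the third also fails, then one of these half-planes contains all of $B$ or none of it. In either case $\chi_B(Q)=0$, as claimed.

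A thin column, thin row or tile contains at most $4M/q^2$ points of $S$. Hence at most $12M/q^2$ blocks have $\chi_B(Q)\ne0$. Since $|\chi_B(Q)|\le2$, part 1 follows.

For part 2, note that $\nu\le2\omega$. A block meets at most two thin columns and two thin rows, so the first two conditions have total probability at most $32/q^2$. The third has probability $0$ if $a=0$ or $b=0$, and at most $8/q^2$ if $a=b\ge1$. In the remaining case it requires $w_a$ to lie in a given wide column and $w_b$ in a given wide row. By independence, this has probability at most $(8/q)^2$. ∎

**Lemma 7.** *In the setting of Lemma 6, every probability measure $\nu\le2\nu_P$ satisfies*
$$\sum_{\tau\in S_k}\Big(\sum_{B\in\mathcal B}\Phi_\tau(\chi_B,\nu,\dots,\nu)^2\Big)^{1/2}\le Ck^2\min\{M^{3/14},\ k^2M^{-1/14}\}.$$

*Proof.* For matrices indexed by $S_k\times\mathcal B$, let $\|\cdot\|_*$ be the sum of the Euclidean norms of the rows. This is a norm, and $\|c\otimes v\|_*=\|c\|_1\|v\|_2$.

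Let $w$ have law $\nu^{\otimes(k-1)}$, and put $v_\alpha=(\chi_B(Q_\alpha(w)))_{B\in\mathcal B}$. By Lemma 5, the quantity to be bounded is
$$\Big\|\sum_\alpha\mathbb E[c_\alpha(w)\otimes v_\alpha]\Big\|_*.$$
Each of the $4k^2$ terms has norm at most $CM^{3/14}$, by Lemma 6(1). It remains to bound each term by $Ck^2M^{-1/14}$.

Fix $\alpha=(a,b,\prec,\prec')$ and condition on all $w_i$ with $i\notin\{a,b\}$. This does not change the law of $v_\alpha$. At most four coordinates remain random, and each can be inserted into the existing order in at most $2k$ ways. So the order type divides the conditional probability space into at most $(2k)^4$ events $A$, and $c_\alpha(w)$ is constant on each.

By Cauchy–Schwarz and both parts of Lemma 6,
$$\|\mathbb E[\mathbf 1_Av_\alpha]\|_2^2\le\sum_B\Pr[v_{\alpha,B}\ne0]\ \mathbb E[\mathbf 1_Av_{\alpha,B}^2]\le CM^{-1/7}\Pr[A].$$
Since $\sum_A\sqrt{\Pr[A]}\le(2k)^2$, the conditional expectation of $c_\alpha(w)\otimes v_\alpha$ has norm at most $Ck^2M^{-1/14}$. Averaging over the conditioned points finishes the proof. ∎

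### 3.3. Halving

We use the $L^1$ Poincaré inequality on the discrete cube [14]. If $\varepsilon$ is uniform on $\{-1,1\}^m$ and $\varepsilon^i$ is $\varepsilon$ with its $i$th sign reversed, then every real function $g$ satisfies
$$\mathbb E|g-\mathbb Eg|\le C\,\mathbb E\Big(\sum_{i=1}^m\big(g(\varepsilon^i)-g(\varepsilon)\big)^2\Big)^{1/2}. \tag{5}$$
The constant does not depend on $m$.

**Proposition 8.** *Let $P$ be a generic set of $2n$ points, and let $J\ge8$. There is a random generic set $P'$ of $n$ points such that, for all $2\le k\le n$,*
$$\mathbb E\,d_k(P,P')\le\frac{Ck^3}{n}\Big(\log J+\min\{k^{3/2},\,k^2J^{-1/14}\}\Big). \tag{6}$$
*If $J=8$, we can take $P'\subset P$.*

*Proof.* Apply Lemma 6 with $S=P$, then with $S$ the set of uncovered points, and so on while at least $J$ points are uncovered. The successive sizes of $S$ satisfy $M_i\ge J$ and $M_{i+1}\le M_i/2$. Let $\mathcal B$ now denote the family of all blocks obtained, so that $|\mathcal B|\le n$. The final uncovered set $L$ has even size less than $J$.

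Choose independent uniform signs $\varepsilon_B$ and put
$$\nu_\varepsilon=\nu_P+\frac1{2n}\sum_{B\in\mathcal B}\varepsilon_B\chi_B,\qquad f(\varepsilon)=\Phi(\nu_\varepsilon).$$
Then $\nu_\varepsilon$ is a probability measure and $\nu_\varepsilon\le2\nu_P$. In each block, half of the points have weight $1/n$ and the others have weight $0$.

Let $P'$ consist of the points of weight $1/n$ together with the set $L'$ from (2). (If $L$ is empty, so is $L'$.) Then $P'$ is generic and has $n$ points. By (2) and (4),
$$\|\Phi(\nu_{P'})-f(\varepsilon)\|_1\le Ck^3(\log J)/n. \tag{7}$$
If $J=8$, then (7) also holds with $L'$ replaced by any half of $L$, and this gives $P'\subset P$.

*Bias.* The probability measures $\mathbb E\,\nu_\varepsilon^{\otimes k}$ and $\nu_P^{\otimes k}$ agree on every tuple that has no two entries in the same block. The other tuples have total weight at most $\binom k2\frac4{2n}\le k^2/n$ under the second measure, and hence also under the first. Therefore
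$$\|\mathbb Ef-\Phi(\nu_P)\|_1\le2k^2/n. \tag{8}$$

*Fluctuation.* Reversing $\varepsilon_B$ adds $-\varepsilon_B\chi_B/n$ to $\nu_\varepsilon$. This increment has total variation norm at most $4/n$, and all measures on the segment from $\nu_\varepsilon$ to $\nu_{\varepsilon^B}$ are probability measures. Taylor's formula gives
$$f(\varepsilon^B)-f(\varepsilon)=-\frac{k\varepsilon_B}{n}\,\Phi(\chi_B,\nu_\varepsilon,\dots,\nu_\varepsilon)+R_B,\qquad\|R_B\|_1\le\frac{8k^2}{n^2}.$$
Apply (5) to each coordinate $f_\tau$ and sum over $\tau$. The remainders contribute at most $C\,\mathbb E\sum_B\|R_B\|_1\le Ck^2/n$. For the main terms, apply Lemma 7 with $\nu=\nu_\varepsilon$ to the blocks of each round separately, and use the triangle inequality. We obtain
$$\mathbb E\|f-\mathbb Ef\|_1\le\frac{Ck^2}{n}+\frac{Ck^3}{n}\sum_i\min\{M_i^{3/14},\,k^2M_i^{-1/14}\}. \tag{9}$$
The $M_i$ decrease geometrically and are at least $J$, so the last sum is at most $Ck^2J^{-1/14}$. Splitting it at $M_i=k^7$ shows that it is also at most $Ck^{3/2}$.

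Now (6) follows from (3), (7), (8) and (9). ∎

**Proof of Theorem 2 and of the upper bound in Theorem 3.** Fix $n\ge2$. Let $P_0$ consist of $2^sn$ independent points with law $\mu$. Each $t(\tau,P_0)$ with $\tau\in S_k$ has mean $t(\tau,\mu)$ and variance at most $k^2/(2^sn)$. So we can choose $s$ such that $\mathbb E\,d_k(P_0,\mu)\le1/n$ for all $k\le n$.

Apply Proposition 8 repeatedly, $s$ times, with the same $J$. The errors form a geometric series. We obtain a random $\sigma\in S_n$ for which $\mathbb E\,d_k(\sigma,\mu)$ is bounded by the right side of (6), with a larger constant, for every $2\le k\le n$.

Taking $J=k^{28}$ proves the upper bound in Theorem 3.

For Theorem 2 take $J=8$, so that $\mathbb E\,d_k(\sigma,\mu)\le Ck^{9/2}/n$. Let $K$ consist of $n$ and the powers of two in $[2,n]$. Then
$$\mathbb E\sum_{k\in K}k^{-5}d_k(\sigma,\mu)\le\frac Cn\sum_{k\in K}k^{-1/2}\le\frac Cn.$$
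Here $\sigma$ is the pattern of a subset of $P_0$, so almost surely it contains no pattern of density zero in $\mu$. Choose an outcome with this property for which the sum is at most $C/n$. Every $2\le k\le n$ satisfies $k\le k'\le2k$ for some $k'\in K$. Hence $d_k(\sigma,\mu)\le d_{k'}(\sigma,\mu)\le Ck^5/n$. ∎

## 4. The lower bound in Theorem 3

We build a permuton from two parts: a highly structured *ruler*, and a very small amount of stray mass. From a sampled pattern one can recognize a stray point and, with constant probability, locate it in one of about $k^2$ regions. Each region has stray mass well below $1/n$, which a permutation of length $n$ cannot imitate.

In Sections 4.1–4.3 assume $k\ge513$ and $n\ge k^3$. Put
$$r=\lfloor(k-1)/2\rfloor\ge256,\qquad h=\lfloor\log_2(r/32)\rfloor\ge3.$$

### 4.1. The permuton

For a binary word $w$, let $I_w$ be the dyadic interval of numbers whose binary expansion begins with $w$. Let $w^*$ be $w$ with the letters in even positions flipped, and put $T_w=I_w\times I_{w^*}$.

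The ruler $\mu_0$ is the law of $(0.\xi,\,0.\xi^*)$, where $\xi$ is a uniformly random infinite binary word. Thus $\mu_0(T_w)=2^{-|w|}$. The square $T_{w0}$ lies to the left of $T_{w1}$. It lies below $T_{w1}$ if $|w|$ is even, and above it if $|w|$ is odd. We ignore the null events that sampled coordinates coincide or are dyadic.

A *direct split* of a generic set is a partition into nonempty left and right parts, with the left part entirely below the right part. In a *skew split* the left part is entirely above the right part. No set has splits of both kinds, as one sees by comparing its leftmost and rightmost points.

Any four points sampled from $\mu_0$ have a split, given by the smallest square $T_w$ that contains them. The pattern $2413$ has no split. So samples from $\mu_0$ avoid $2413$.

A *label* is a pair $\ell=(u,v)$ of words of length $h$, where $u$ begins with $001$ and $v$ begins with $10$. The number of labels is $\Lambda=4^h/32$, so $ck^2\le\Lambda\le k^2$. Put
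$$Z_\ell=(\text{middle half of }I_u)\times(\text{middle half of }I_{v^*})\ \subset\ (\tfrac18,\tfrac14)\times(\tfrac34,1).$$
Let $\kappa$ be the average of the uniform probability measures on the squares $Z_\ell$, and define
$$\mu=(1-\theta)\mu_0+\theta\kappa,\qquad\theta=\gamma\Lambda/n,\qquad\gamma=1/144.$$
The marginals of $\mu$ have no atoms. Applying their distribution functions to the two coordinates turns $\mu$ into a permuton with the same pattern densities. We may therefore work with $\mu$ itself.

### 4.2. A decoder

The following procedure takes a generic set of $r+1$ points and uses only its pattern. If any requirement fails, it gives no output.

1. Require that the set contains $2413$, and that exactly one point $z$ belongs to all copies of $2413$. Let $W$ be the set of the other $r$ points.
2. Start with $W$ as the current set. For $j=0,\dots,h-1$, require that the current set has a unique direct split if $j$ is even, or a unique skew split if $j$ is odd. Require that $x(z)$ lies in the interval spanned by the $x$-coordinates of one of the two parts. Pass to that part, and write $0$ if it is the left part and $1$ otherwise. This produces a word $u$.
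3. Repeat step 2, starting again from $W$, but choose the part by $y(z)$ and the $y$-coordinates. This produces a word $v$.
4. Require that $\ell=(u,v)$ is a label, and output $(z,\ell)$.

**Lemma 9.** *Fix a label $\ell$ and a point $z\in Z_\ell$. If $W$ consists of $r$ independent points with law $\mu$, then with probability at least $1/2$ the decoder outputs $(z,\ell)$ on $W\cup\{z\}$.*

*Proof.* Write $\ell=(u,v)$. Call $W$ *good* if:

* all its points were drawn from the component $\mu_0$;
* it meets every $T_w$ with $|w|=4$;
* it meets all four squares $T_{wab}$, $a,b\in\{0,1\}$, for every prefix $w$ of $u$ or $v$, including the empty word and the full words.

The probability that $W$ is not good is at most
$$r\theta+16e^{-r/16}+8\sum_{j=0}^he^{-r2^{-j-2}}\le\frac1{144}+16e^{-16}+8\sum_{i\ge0}e^{-8\cdot2^i}<\frac12.$$

Suppose that $W$ is good. It avoids $2413$, so every copy of $2413$ in $W\cup\{z\}$ contains $z$. The point $z$ forms such a copy with any choice of one point from each of
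$$T_{000}=[0,\tfrac18]\times[\tfrac14,\tfrac38],\qquad T_{01}=[\tfrac14,\tfrac12]\times[0,\tfrac14],\qquad T_{11}=[\tfrac34,1]\times[\tfrac12,\tfrac34].$$
Each of these squares contains at least two points of $W$. Hence there are two copies that share only $z$, and step 1 selects $z$.

Let $w$ be a proper prefix of $u$ or $v$. The sets $W\cap T_{w0}$ and $W\cap T_{w1}$ form a split of $W\cap T_w$ of the required kind. Each of these two sets has a split of the opposite kind, and so has none of the required kind. A second split of $W\cap T_w$ of the required kind would induce one on one of them. Hence the split is unique.

Finally, the four squares $T_{uab}$ project onto the four quarters of $I_u$. So $x(z)$ lies between the $x$-coordinates of two points of $W\cap T_u$. Likewise, $y(z)$ lies between the $y$-coordinates of two points of $W\cap T_v$. Steps 2 and 3 therefore produce $u$ and $v$. ∎

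### 4.3. An inequality for permutations that $\mu$ violates

Let $X$ be $\mu$ or a permutation of length at least $k$. Sample $z_0,\dots,z_{2r}$ from $X$: independently in the first case, and uniformly without replacement in the second.

Let $a_\ell(X)$ be the probability that the decoder outputs $(z_0,\ell)$ on $\{z_0,\dots,z_r\}$. Let $b_\ell(X)$ be the probability that it does so both on this set and on $\{z_0,z_{r+1},\dots,z_{2r}\}$. By symmetry among $z_0,\dots,z_r$,
$$\sum_\ell b_\ell(X)\le\sum_\ell a_\ell(X)=\frac{\Pr[\text{there is an output on }\{z_0,\dots,z_r\}]}{r+1}\le\frac1{r+1}. \tag{10}$$
Since $2r+1\le k$, we have $a_\ell(X)=\sum_{\tau\in S_k}t(\tau,X)\,a_\ell(\tau)$, and similarly for $b_\ell$. Applying (10) to each $\tau\in S_k$ gives, for every $\sigma\in S_n$,
$$\sum_\ell\Big(|a_\ell(\sigma)-a_\ell(\mu)|+|b_\ell(\sigma)-b_\ell(\mu)|\Big)\le\frac{2\,d_k(\sigma,\mu)}{r+1}. \tag{11}$$

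*The values for $\mu$.* An output requires a copy of $2413$, and hence a point drawn from $\kappa$. By (10), $\sum_\ell a_\ell(\mu)\le\theta$. So at least $\Lambda/2$ labels satisfy
$$a_\ell(\mu)\le2\gamma/n. \tag{12}$$
Lemma 9 and independence give, for every label,
$$b_\ell(\mu)\ge\frac{\theta}{\Lambda}\cdot\frac14=\frac{\gamma}{4n}. \tag{13}$$

*The values for $\sigma$.* Fix $\ell$. For a point $z$ of $\sigma$, let $q_z$ be the probability of the output $(z,\ell)$ when $z$ is joined by a random $r$-subset of the other points. Then $a_\ell(\sigma)=\frac1n\sum_zq_z$.

Two independent such subsets are disjoint with probability at least $1-r^2/(n-1)\ge1/2$. Conditioning on their disjointness gives
$$b_\ell(\sigma)\le\frac2n\sum_zq_z^2\le2n\,a_\ell(\sigma)^2. \tag{14}$$

*Comparison.* Take a label that satisfies (12). If $a_\ell(\sigma)\ge3\gamma/n$, then its term in (11) is at least $\gamma/n$. Otherwise (14) gives $b_\ell(\sigma)\le18\gamma^2/n=\gamma/(8n)$, and by (13) its term is at least $\gamma/(8n)$. Therefore
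$$d_k(\sigma,\mu)\ge\frac{r+1}2\cdot\frac\Lambda2\cdot\frac\gamma{8n}\ge\frac{ck^3}{n}.$$
This proves $\Delta(k,n)\ge ck^3/n$ for $k\ge513$ and $n\ge k^3$.

### 4.4. The remaining parameters

Let $4\le k\le n$ be arbitrary, and put $m=\min\{k,\lfloor n^{1/3}\rfloor\}$. If $m\ge513$, then
$$\Delta(k,n)\ge\Delta(m,n)\ge cm^3/n\ge c\min\{1,k^3/n\}.$$
Otherwise $\min\{1,k^3/n\}\le513^3/n$, so it suffices to show that $\Delta(4,n)\ge c/n$. This is due to Beniamini, Lavee and Linial [7]. We include a short version of their argument.

For four sampled points $(x_i,y_i)$ put $s_{ij}=\operatorname{sgn}((x_i-x_j)(y_i-y_j))$. For $\sigma\in S_n$, classifying two independent random pairs by their overlap gives
$$(\mathbb Es_{12})^2=\binom n2^{-1}\Big(1+2(n-2)\,\mathbb E[s_{12}s_{13}]+\binom{n-2}2\mathbb E[s_{12}s_{34}]\Big).$$
For the uniform permuton $\lambda$, the expectations of $s_{12}$, $s_{12}s_{13}$ and $s_{12}s_{34}$ are $0$, $1/9$ and $0$. For $\sigma$, each differs from its uniform value by at most $d=d_4(\sigma,\lambda)\le2$. Hence
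$$3d\ge d^2+d\ge\binom n2^{-1}\frac{2n+5}9\ge\frac4{9n}.$$
This completes the proof of Theorem 3. ∎
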